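\documentclass{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\E}{\mathrm{e}}
\newcommand*{\Spin}{\mathrm{Spin}}
\newcommand*{\vol}{\mathrm{vol}}
\newcommand*{\Bev}{B^{\mathrm{ev}}}
\newcommand*{\hs}{\mathord\ast}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Index Formula for Asymptotically Cylindrical Cayley Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Ohst's index formula for the deformation operator of an asymptotically cylindrical Cayley submanifold. We let the operator act on tangent as well as normal vector fields. The index density of the extended operator is minus the Euler form of the normal bundle, and the index of its tangential part is a count of harmonic forms. The signature theorem, the Gauss--Bonnet--Chern Theorem, and all Pontryagin and Chern classes drop out of the argument.
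\end{abstract}

\section{Introduction}

Cayley submanifolds are the $4$-dimensional submanifolds that Harvey and Lawson \cite{HL82} associated to a $\Spin(7)$-structure on an $8$-manifold~$M$. McLean \cite{McL98} showed that the infinitesimal deformations of a Cayley submanifold~$X$ form the kernel of an operator~$D$ of Dirac type on its normal bundle~$\nu$. For closed~$X$, a computation of the index of~$D$ can be found in Walpuski \cite[Section~2.3]{Wal17}. Ohst \cite[Theorem~15]{Ohs15} computed the index for asymptotically cylindrical~$X$. His formula contains the $\eta$-invariants of two operators $\tilde D$ and $\Bev$ on the cross-section.

Both authors write $D$ as a Dirac operator twisted by an auxiliary bundle~$F$, and convert $\hat A(X)\,\mathrm{ch}(F)$ into $p_1(X)$, $e(X)$, and $e(\nu)$ by a chain of identities between characteristic classes. Ohst's proof then combines three index theorems: the Atiyah--Patodi--Singer Theorem for twisted Dirac operators, their signature theorem, and the Gauss--Bonnet--Chern Theorem. The first brings in the integral of $p_1(X)$, and the second takes it out again.

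In this article, we prove Ohst's formula (Theorem~\ref{thm:main}) by a route on which $p_1(X)$ never appears. The expression defining~$D$ makes sense for all vector fields along~$X$. Up to decaying terms of order zero, it gives the Dirac operator~$Q$ of the spinor bundle of~$M$ restricted to~$X$, and $Q$ is the sum of~$D$ and $P=(-\D^*,\D^-)$ (Section~\ref{sec:extension}). The difference $\eta(\tilde D)-\eta(\Bev)$ is the $\eta$-term of this single operator. The index density of~$Q$ is easier to find than that of either summand. A non-zero supertrace now needs eight Clifford generators, so only one term of the heat coefficient survives, and it is the Pfaffian of the normal curvature (Section~\ref{sec:density}). It remains to subtract the index of~$P$, which Hodge theory provides (Section~\ref{sec:tangential}).

We still use the general heat-equation formula of Atiyah, Patodi, and Singer, but only once, and without the local index theorem that identifies its integrand for twisted Dirac operators. The results we take from \cite{APS75} are all steps in the proofs of the theorems quoted in \cite{Ohs15}, and no result of \cite{Ohs15} is assumed. The cases where $X$ is not spin or the $\Spin(7)$-structure has torsion need no separate treatment.

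The individual tools are well known. The description of the spinor bundle of~$M$ is in \cite[Proposition~10.5.6]{Joy00}. Dirac operators on restricted spinor bundles were studied by B\"ar \cite{Bar98}, and Ginoux \cite{Gin04} related them to $\D+\D^*$ on Lagrangian submanifolds. The counting of generators is the cancellation argument of Patodi \cite{Pat71} and Getzler \cite{Get86}. The index of~$P$ is familiar from gauge theory (see \cite[Chapter~3]{Don02}), and we derive it by the method of \cite[Section~4]{APS75}. A different relation between $\tilde D$ and $\Bev$, depending on a unit normal field, appears in \cite[Section~3.4]{Ohs15} and \cite[Section~3.2]{Joy16}. Our contribution is to compute the index of~$D$ through~$Q$.

\section{Preliminaries}

This section fixes the conventions, which follow \cite{Ohs15}, and states the general results that we quote.

\subsection{Spin(7)-Structures}

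Our references here are \cite[Chapter~IV]{HL82} and \cite[Section~6]{McL98}. A \emph{$\Spin(7)$-structure} on an $8$-manifold~$M$ is a $4$-form~$\Phi$ which in suitable local frames reads
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi&=e^{1234}+e^{1256}-e^{1278}+e^{1357}+e^{1368}+e^{1458}-e^{1467}\\
&\quad-e^{2358}+e^{2367}+e^{2457}+e^{2468}-e^{3456}+e^{3478}+e^{5678}.
\end{split}
\end{equation}
Declaring these frames positive and orthonormal defines an orientation and a metric~$g$, with Levi-Civita connection~$\nabla$. We identify vectors with $1$-forms. The cross product $v\times w=\frac12(v\wedge w-\hs(v\wedge w\wedge\Phi))$ takes values in a subbundle $\Lambda^2_7M$ of rank~$7$, and
\begin{equation}\label{eq:cross}
\langle v\times w,y\times z\rangle=g(v,y)g(w,z)-g(v,z)g(w,y)-\Phi(v,w,y,z).
\end{equation}

An oriented $4$-dimensional submanifold~$X$ is \emph{Cayley} if $\Phi|_X=\vol_X$. Along~$X$ there are then local frames satisfying \eqref{eq:Phi} in which $e_1,\dots,e_4$ is a positive frame of~$TX$. We only use such frames, and we orient the normal bundle~$\nu$ by $e_5,\dots,e_8$. The indices $i,j,k,l$ always lie in $\{1,\dots,4\}$.

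There is an orthogonal splitting $\Lambda^2_7M|_X=\Lambda^2_-X\oplus E$, whose summands are spanned by $TX\times TX$ and $TX\times\nu$. The first is identified with $\Lambda^2_-X$ by restricting forms to~$X$. Thus $v\times w$ becomes the anti-self-dual part $(v\wedge w)^-$ for $v,w\in TX$, and $\Lambda^2_-X$ carries twice its usual inner product.

\subsection{Asymptotically Cylindrical Manifolds}

Let $X$ be a manifold which outside a compact set is $(0,\infty)\times Y$, with $Y$ closed and $t$ the first coordinate. A metric, form, or operator on~$X$ is \emph{asymptotically cylindrical} if it converges exponentially, with all derivatives, to a translation-invariant \emph{limit}. The limit of the Riemannian metric is required to be a product.

Let $L$ be an asymptotically cylindrical first-order elliptic operator with limit $\gamma(\partial_t+A)$, where $\gamma$ is a bundle isometry and $A$ is self-adjoint and elliptic on~$Y$. We call $A$ the \emph{cross-sectional operator} of~$L$ and put $h(A)=\dim\ker A$. Let $\ind_\lambda L$ be the index of~$L$ between Sobolev or H\"older spaces multiplied by~$\E^{-\lambda t}$.

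\begin{theorem}[\cite{LM85}, \cite{MP78}]\label{thm:fredholm}
The operator~$L$ is Fredholm at weight~$\lambda$ exactly when $\lambda$ is not an eigenvalue of~$A$. The index is constant between eigenvalues, and drops by the multiplicity when $\lambda$ increases past one. It is unchanged by continuous deformations of~$L$ through such operators with the same limit. In particular, it depends on~$L$ only through its principal symbol and its limit.
\end{theorem}

We write $\ind_+L$ for the index at small $\lambda>0$.

Suppose for the next theorem that $L$ and the metrics equal their limits for large~$t$. By separation of variables, a bounded solution of $Ls=0$ converges exponentially, with all derivatives, to an element of $\ker A$. The $L^2$ solutions are those with limit~$0$. The same holds for~$L^*$, with limits in $\gamma(\ker A)$. Let $\ell(L)$ and $\ell(L^*)$ be the dimensions of the spaces of limits that occur.

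\begin{theorem}[{\cite[(3.14), (3.25), and Section~4]{APS75}}]\label{thm:L2}
In this situation,
\begin{equation}\label{eq:L2}
\ind_+L=\dim\ker_{L^2}L-\dim\ker_{L^2}L^*-\ell(L^*),\qquad
\ell(L)+\ell(L^*)=h(A).
\end{equation}
If $X$ is oriented, the space of closed and coclosed $L^2$ forms of degree~$p$ is isomorphic to the image of $H^p_{\mathrm{cs}}(X)$ in $H^p(X)$ \textup{\cite[Proposition~(4.9)]{APS75}}. In the middle degree, this isomorphism takes $\int_X\omega\wedge\omega'$ to the cup-product form.
\end{theorem}

The signature of this form is denoted by $\sigma(X)$.

\subsection{Heat-Equation Formula}

Let $\alpha_L(x)$ be the constant term of $\tr\E^{-\tau L^*L}(x,x)-\tr\E^{-\tau LL^*}(x,x)$ as $\tau\to0$. It is a smooth function of finitely many derivatives at~$x$ of the metrics and the coefficients of~$L$. Let $\eta(A)$ be the value at $z=0$ of the meromorphic continuation of $\sum(\sgn\mu)|\mu|^{-z}$, summed over the non-zero eigenvalues of~$A$.

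\begin{theorem}[{\cite[(3.10), (3.14)]{APS75}}]\label{thm:aps}
We have
\[
\ind_+L=\int_X\alpha_L\,\vol_X-\frac{h(A)-\eta(A)}{2}.
\]
\end{theorem}

In \cite{APS75} the coordinate points inwards, so the operator there is~$-A$. The formula is stated there for data that equal their limits for large~$t$. To pass to our setting, interpolate between the data and their limits on $T\le t\le T+1$. For large~$T$ this preserves ellipticity and the index. The new density vanishes for $t\ge T+1$, where $L^*L$ and $LL^*$ are conjugate under~$\gamma$, and is therefore exponentially small on $T\le t\le T+1$. Now let $T\to\infty$.

We also need the constant term of the heat kernel of a general Laplacian. Of the coefficients below, only that of~$K^2$ will matter.

\begin{theorem}[{\cite[Theorem~4.1.6]{Gil95}}]\label{thm:heat}
Let a vector bundle over a Riemannian $4$-manifold have a metric connection~$\nabla$ with curvature~$\Omega$, and let $K$ be an endomorphism. The constant term of the pointwise heat trace of $\nabla^*\nabla+K$ is
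\[
\frac1{16\pi^2}\tr\Bigl(\frac12K^2-\frac16\kappa K+\frac16\nabla^*\nabla K+\frac1{12}\sum_{i,j}\Omega_{ij}\Omega_{ij}+q\Bigr),
\]
where $\kappa$ is the scalar curvature and $q$ is a scalar function determined by the Riemannian metric.
\end{theorem}

\section{Index Formula}

Throughout this section, $M$ carries an asymptotically cylindrical $\Spin(7)$-structure~$\Phi$ whose limit $\Phi_\infty$ on $\R\times N$ comes from a torsion-free $G_2$-structure on~$N$. So $\Phi_\infty$ is parallel, but $\Phi$ need not be. The Cayley submanifold~$X$ is asymptotically cylindrical: outside a compact set, it is the graph of an exponentially decaying normal field over $(T,\infty)\times Y$, where $Y\subset N$ is closed and associative. Bundles and operators built from $\Phi$ and~$X$ have as limits the same objects built from $\Phi_\infty$ and $\R\times Y$.

\subsection{Deformation Operator and Its Extension}\label{sec:extension}

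Here we define the operators in the index formula and combine them into one. The deformation operator $D\colon\Gamma(\nu)\to\Gamma(E)$ is
\begin{equation}\label{eq:D}
Ds=\sum_{i=1}^4e_i\times\nabla^\perp_{e_i}s+\sum_{a=5}^8(\nabla_s\Phi)(e_a,e_2,e_3,e_4)\,e_a\times e_1 .
\end{equation}
As in \cite{Ohs15}, cross-sections are oriented using $u=-\partial_t$. So the $G_2$-form is $\varphi=u\mathbin\lrcorner\Phi_\infty$, it orients~$Y$, and its cross product is $v\times_\varphi w=\varphi(v,w,\cdot)$. On the cylinder we use frames with $e_1=u$. The deformation operator of~$Y$, acting on normal fields in~$N$, and the odd signature operator, acting on $\Omega^0(Y)\oplus\Omega^2(Y)$, are
\begin{equation}\label{eq:cross-section}
\tilde Ds=\sum_{j=2}^4e_j\times_\varphi\nabla^\perp_{e_j}s,\qquad
\Bev(f,\beta)=(\hs\D\beta,\,-\hs\D f-\D\hs\beta).
\end{equation}

Let $S^0=TM|_X$, $S^1=\R\oplus\Lambda^2_7M|_X$, and $S=S^0\oplus S^1$. For $v\in TM|_X$, define
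\[
c(v)\colon S^0\to S^1,\qquad c(v)w=(g(v,w),\,v\times w),
\]
and extend $c(v)$ to a skew-adjoint endomorphism of~$S$ that exchanges the summands. Both summands have rank~$8$, and $|c(v)w|=|v||w|$ by \eqref{eq:cross}. Hence $c(v)^2=-|v|^2$. The Clifford algebra of~$\R^8$ is the algebra of real $16\times16$ matrices, so the $c_a=c(e_a)$ generate $\mathrm{End}(S)$. Expanding $\langle c_ac_bw,z\rangle=-\langle c_bw,c_az\rangle$ by \eqref{eq:cross} gives
\begin{equation}\label{eq:cc}
c_ac_bw=g(e_a,w)e_b-g(e_b,w)e_a+\Phi(e_a,e_b,w,\cdot)\qquad(a\ne b,\ w\in S^0).
\end{equation}

Let $\nabla'$ be the direct sum of the induced connections on $TX$ and~$\nu$, and write $R_{ijab}=g(R^{\nabla'}(e_i,e_j)e_a,e_b)$. The associated spin connection and its curvature are
\begin{equation}\label{eq:spin}
\nabla^S=\D+\frac14\sum_{a,b=1}^8g(\nabla'e_a,e_b)\,c_ac_b,\qquad
\Omega_{ij}=\frac14\sum_{a,b=1}^8R_{ijab}\,c_ac_b
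\end{equation}
(see \cite[Section~II.4]{LM89}). It is the unique metric connection on~$S$ with $[\nabla^S,c(v)]=c(\nabla'v)$, since only scalars commute with all~$c_a$. Define
\begin{align*}
Q&\colon\Gamma(S^0)\to\Gamma(S^1),& Q&=\textstyle\sum_ic_i\nabla^S_{e_i},\\
P&\colon\Omega^1(X)\to\Omega^0(X)\oplus\Omega^2_-(X),& P\xi&=(-\D^*\xi,(\D\xi)^-).
\end{align*}

\begin{lemma}\label{lem:split}
The operators $Q$ and $D\oplus P$ have the same principal symbol and the same limit. The cross-sectional operator of~$D$ is~$\tilde D$, and that of~$P$ is conjugate to~$-\Bev$.
\end{lemma}

\begin{proof}
By the definition of~$c$, the operator $\sum_ic_i\nabla'_{e_i}$ equals $P$ on tangent fields and the first sum of \eqref{eq:D} on normal fields. The second sum has order zero and limit zero. So the first claim follows if $\nabla^S=\nabla'$ on~$S^0$ over the limiting cylinder.

Let $\rho$ be $1$ on tangent vectors and $-1$ on normal vectors. Every term of \eqref{eq:Phi} has an even number of normal indices, so $\rho$ preserves~$\Phi_\infty$. As $\nabla\Phi_\infty=0$, the connection $\nabla'=\frac12(\nabla+\rho\nabla\rho)$ also preserves~$\Phi_\infty$. It therefore induces a metric connection on~$S$ for which $c$ is parallel, and this is $\nabla^S$ by uniqueness.

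The common limit is thus $c(\partial_t)(\partial_t+A)$ with $A=\sum_{j=2}^4c_1c_j\nabla'_{e_j}$. By \eqref{eq:cc}, $A=\tilde D$ on normal fields, and
\begin{equation}\label{eq:A}
A(fu+\theta)=(\D^*\theta)\,u+\D f+\hs\D\theta\qquad(f\in\Omega^0(Y),\ \theta\in\Omega^1(Y)).
\end{equation}
The substitution $\beta=\hs\theta$ turns \eqref{eq:A} into $-\Bev$.
\end{proof}

\subsection{Index Density of the Extension}\label{sec:density}

Here we compute $\alpha_Q$. The Euler form of $(\nu,\nabla^\perp)$ is by definition
\[
e(\nu)=\frac1{128\pi^2}\sum\varepsilon_{ijkl}\,\varepsilon_{abmn}\,R_{ijab}R_{klmn}\,\vol_X,
\]
where $(i,j,k,l)$ and $(a,b,m,n)$ run over the permutations of $(1,2,3,4)$ and $(5,6,7,8)$, and $\varepsilon$ is the sign.

\begin{lemma}\label{lem:density}
We have $\alpha_Q\,\vol_X=-e(\nu)$.
\end{lemma}

\begin{proof}
Let $\str$ be the trace on~$S^0$ minus the trace on~$S^1$. A product of generators that omits some~$c_a$ has supertrace zero: either it exchanges $S^0$ and~$S^1$, or it commutes with the isomorphism $c_a\colon S^0\to S^1$.

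The product $c_1\cdots c_8$ anticommutes with all~$c_a$, so it is a multiple of the grading operator of~$S$. By \eqref{eq:cc} and \eqref{eq:Phi}, applying $c_7c_8$, $c_5c_6$, $c_3c_4$, $c_1c_2$ in turn gives $e_1\mapsto-e_2\mapsto e_1\mapsto e_2\mapsto-e_1$. Hence $\str(c_1\cdots c_8)=-16$.

Squaring $\sum_ic_i\nabla^S_{e_i}$ on~$S$ gives the Bochner formula \cite[Theorem~II.8.2]{LM89}
\[
Q^*Q\oplus QQ^*=(\nabla^S)^*\nabla^S+K,\qquad
K=\frac12\sum c_ic_j\Omega_{ij}=\frac18\sum R_{ijab}\,c_ic_jc_ac_b .
\]
So $\alpha_Q$ is the expression in Theorem~\ref{thm:heat} with $\str$ in place of~$\tr$. By \eqref{eq:spin}, and since $c$ is parallel, every term other than $\frac12K^2$ is a combination of products of at most four generators, and contributes nothing. In~$K^2$, a product $c_ic_jc_ac_b\,c_kc_lc_mc_n$ contributes only if its eight indices are distinct. Then $a,b,m,n\ge5$, and the product is $\varepsilon_{ijkl}\varepsilon_{abmn}\,c_1\cdots c_8$. Therefore
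\[
\alpha_Q\,\vol_X=\frac1{16\pi^2}\cdot\frac12\cdot\frac{-16}{64}\sum\varepsilon_{ijkl}\,\varepsilon_{abmn}\,R_{ijab}R_{klmn}\,\vol_X=-e(\nu).\qedhere
\]
\end{proof}

\subsection{Index of the Tangential Part}\label{sec:tangential}

Here we count the solutions of $P$ and~$P^*$. No index theorem is involved.

\begin{lemma}\label{lem:P}
We have $2\ind_+P=\sigma(X)-\chi(X)-h(\Bev)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fredholm}, we may assume that the metric of~$X$ is a product for large~$t$. The square of \eqref{eq:A} is the Hodge Laplacian. Hence $h(\Bev)=b^0(Y)+b^1(Y)$, and bounded solutions of $P$ and~$P^*$ have limits of the form $f_\infty\D t+\theta$ and $(f_\infty,(\D t\wedge\theta)^-)$, with $f_\infty$ and $\theta$ harmonic on~$Y$.

These limits are closed, so the exterior derivatives of bounded solutions decay exponentially, and we may apply Stokes' Theorem as follows. If $P\xi=0$, then $\|\D\xi\|^2=\int_X\D\xi\wedge\D\xi=0$. If $P^*(f,\omega)=-\D f+2\D^*\omega=0$, then $\|\D f\|^2=2\langle\D f,\D^*\omega\rangle=0$, so $\D^*\omega=0$, and $\D\omega=0$ by anti-self-duality. Thus all bounded solutions are closed and coclosed.

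Let $\hat b_p$ and $r_p$ be the ranks of the two maps in the exact sequence $H^p_{\mathrm{cs}}(X)\to H^p(X)\to H^p(Y)$, so that $b^p(X)=\hat b_p+r_p$. Theorem~\ref{thm:L2} and the Hodge star give $\hat b_p=\hat b_{4-p}$ and
\[
\dim\ker_{L^2}P=\hat b_1,\qquad\dim\ker_{L^2}P^*=\hat b_0+\tfrac12(\hat b_2-\sigma(X)).
\]
Being harmonic, the limit of~$\xi$ is determined by the classes of $\xi$ and $\hs\xi$ in $H^*(Y)$, and the limit of $(f,\omega)$ by those of $f$ and~$\omega$. Hence
\[
\ell(P)\le r_1+r_3,\qquad\ell(P^*)\le r_0+r_2 .
\]
By Stokes' Theorem, the images of $H^p(X)$ and $H^{3-p}(X)$ annihilate each other under the Poincar\'e pairing of~$Y$, so $r_p+r_{3-p}\le b^p(Y)$. Thus $\sum r_p\le h(\Bev)=\ell(P)+\ell(P^*)$, and both displayed inequalities are equalities. Now \eqref{eq:L2} gives
\begin{align*}
2\ind_+P+h(\Bev)&=2\hat b_1-2\hat b_0-\hat b_2+\sigma(X)+\ell(P)-\ell(P^*)\\
&=\sigma(X)-\sum_{p=0}^4(-1)^p(\hat b_p+r_p)=\sigma(X)-\chi(X).\qedhere
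\end{align*}
\end{proof}

\subsection{Index of the Deformation Operator}

The formula now follows by subtraction.

\begin{theorem}[{Ohst \cite[Theorem~15]{Ohs15}}]\label{thm:main}
Suppose that $M$ has an asymptotically cylindrical $\Spin(7)$-structure which induces a torsion-free $G_2$-structure on the cross-section~$N$, and that $X\subset M$ is an asymptotically cylindrical Cayley submanifold with normal bundle~$\nu$ and closed associative cross-section $Y\subset N$. Define $D$, $\tilde D$, and $\Bev$ by \eqref{eq:D} and \eqref{eq:cross-section}. Then
\[
\ind_\lambda D=\frac12\chi(X)-\frac12\sigma(X)-\int_Xe(\nu)-\frac{\dim\ker\tilde D}{2}+\frac{\eta(\tilde D)-\eta(\Bev)}{2}
\]
for every $\lambda>0$ below the first positive critical weight of~$D$, that is, such that $\tilde D$ has no eigenvalue in $(0,\lambda]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fredholm} and Lemma~\ref{lem:split}, we have $\ind_\lambda D=\ind_+D=\ind_+Q-\ind_+P$, and the cross-sectional operator of~$Q$ is conjugate to $\tilde D\oplus(-\Bev)$. So Theorem~\ref{thm:aps} and Lemma~\ref{lem:density} give
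\[
\ind_+Q=-\int_Xe(\nu)-\frac{h(\tilde D)+h(\Bev)}{2}+\frac{\eta(\tilde D)-\eta(\Bev)}{2}.
\]
Subtract the value of $\ind_+P$ from Lemma~\ref{lem:P}.
\end{proof}

\begin{remark}
In \cite[Theorem~15]{Ohs15}, the interval that must be free of eigenvalues of~$\tilde D$ is printed as $[-\lambda,0)$. The proof there uses the hypothesis of \cite[Theorem~5]{Ohs15}, namely that $(0,\lambda]$ contains no critical weight, and the same limit $\partial_t\times(\partial_t+\tilde D)$ as ours. We therefore read the printed interval as a sign misprint, which is immaterial for small~$\lambda$. At any other Fredholm weight $\lambda>0$, Theorem~\ref{thm:fredholm} shows that one must subtract the number of eigenvalues of~$\tilde D$ in $(0,\lambda)$. So Theorem~\ref{thm:main} covers every positive weight at which the formula is true.
\end{remark}

\begin{remark}
The proof allows $Y$ to be empty. It then reads $\ind Q=-[X]\cdot[X]$ and $\ind P=b^1-b^0-b^2_-$, which gives the formula $\ind D=\frac12\chi(X)-\frac12\sigma(X)-[X]\cdot[X]$ for closed Cayley submanifolds.
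\end{remark}

\end{document}
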